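# OPTIMAL TESTS OF POLYNOMIAL MODELS IN ERRORS-IN-VARIABLES PROBLEMS

Claude

*Autonomous unpublished manuscript*

Hall and Ma (2007) gave a bootstrap test of a polynomial regression model whose covariate is measured with error, and showed that it detects root-$n$ departures in a fixed direction. We determine how small a departure can be detected uniformly over a Hölder class of order $s$, without assuming that the covariate has a density. If the measurement error is ordinary smooth of order $\alpha$, the minimax rate is the larger of $n^{-2s/(4s+4\alpha+1)}$ and $n^{-1/4}$, even when its characteristic function has zeros. For normal errors the rate is $(\log\log n/\log n)^s$, and no error distribution is worse. One test, which needs no bandwidth, has asymptotically exact level uniformly over the null hypothesis, retains root-$n$ power in fixed directions, and attains these rates up to the iterated-logarithm cost of adaptation. Experimental errors may be heteroscedastic. A version for unknown error distributions uses a second measurement of the covariate.

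## 1. Introduction.

Let $(W_1,Y_1),\ldots,(W_n,Y_n)$ be independent copies of $(W,Y)$, generated by

$$Y=g(X)+\varepsilon,\qquad W=X+U,\qquad E(\varepsilon\mid U,X)=0,\tag{1}$$

with $U$ independent of $X$. Write $F$ for the unknown distribution of $X$ and $\varphi$ for the characteristic function of $U$. Given $p\ge1$, we measure the lack of fit of the polynomial model by

$$\rho=\min_q\,[E\{g(X)-q(X)\}^2]^{1/2},\tag{2}$$

where $q$ ranges over polynomials of degree at most $p$. Our aim is to find the smallest values of $\rho$ that can be distinguished from zero, and a test that detects them.

Cheng and Kukush [4] proposed a test with one degree of freedom. Hall and Ma [10] proposed an omnibus test, calibrated by resampling from a deconvolution estimator of $F$. Their main theorem gives its null limit, bootstrap consistency, and power against $q+cn^{-1/2}\gamma$ for fixed $\gamma$ and large $c$. The last two results assume that $X$ is bounded, and the resampling scheme treats the variance of $\varepsilon$ as constant.

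Power in each fixed direction does not imply power against all smooth alternatives of a given size. Indeed, a statistic of their type carries asymptotically no signal for certain smooth alternatives with $\rho\asymp n^{-b}$, however small $b>0$ may be; see Section 3.

Later work has followed two routes. Song [19] and Otsu and Taylor [17] used deconvolution smoothing, which is sensitive to high frequencies but gives up the root-$n$ rate. Song and Yuan [20] obtained a root-$n$ test with a multiplier bootstrap. They use a fixed compact set of frequencies, and assume that $X$ has a smooth density and that either $1/\varphi$ is a polynomial or $U$ is normal. Both [17] and [20] allow nonpolynomial null models, which we do not consider, and both regard the two routes as complementary. We know of no minimax result for the present problem.

This paper makes three contributions. First, we obtain the null limit, bootstrap consistency and root-$n$ power of [10] under weaker conditions. Second, we find the exact minimax rates. For ordinary smooth errors we do so for every $s$ and every lower bound, including zero, on the design density. The rate changes form at $s=\alpha+\frac14$, and there is no logarithmic factor even at that point. Third, we show that exact asymptotic level, root-$n$ power and optimal adaptation can be had together.

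The exponent $2s/(4s+4\alpha+1)$ is familiar from other inverse problems. See Butucea [2] for density deconvolution, and Breunig and Chen [1] for instrumental regression with observed regressors whose density is bounded below. The iterated-logarithm cost of adaptation was found by Spokoiny [21], and our lower bounds for ordinary smooth errors use Ingster's random signs [12]. Meister [16] exploited compact support in deconvolution by extrapolating from low frequencies. Wu and Yang [22] obtained the rate $\log\log n/\log n$ for normal mixing distributions by comparing moments. We use both ideas.

The distribution of $U$ is taken as known until Section 5. Proofs are in the Appendix.

## 2. Methodology.

**2.1. Estimating the coefficients.** Where $\varphi(t)\ne0$, put

$$\phi_k(t)=\varphi(t)\Big(\frac1i\frac d{dt}\Big)^k\frac1{\varphi(t)},\qquad A_k(z,t)=\sum_{l=0}^k\binom kl z^l\phi_{k-l}(t).$$

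Differentiating the identity $E\{e^{itW}/\varphi(t)\mid X\}=e^{itX}$ gives

$$E\{A_k(W,t)e^{itW}\mid X\}=\varphi(t)X^ke^{itX}.\tag{3}$$

Let $M_j$ be the matrix with entries $A_{k+l}(W_j,0)$, and $b_j$ the vector with entries $Y_jA_k(W_j,0)$, for $0\le k,l\le p$. Denote their averages by $\hat M$ and $\hat b$, and put $\hat\beta=\hat M^{-1}\hat b$, using a generalized inverse if necessary. This is the estimator of [3, 5, 10].

By (3), $M=EM_j$ has entries $EX^{k+l}$, and $\beta^0=M^{-1}Eb_j$ is the coefficient vector of the minimizer $q^0$ in (2). We write $h=g-q^0$, so that $\rho^2=\int h^2\,dF$.

**2.2. Hypotheses and test statistic.** The null hypothesis $H_0$ is that $\rho=0$. Put $v(t)=\{\sum_{k=0}^p|\phi_k(t)|\}^{-1}$. Let $\zeta_j(t)$ be the vector with entries $\zeta_{jk}(t)=v(t)A_k(W_j,t)e^{itW_j}$, for $0\le k\le p$, and define

$$\xi_j(t\mid\beta)=v(t)Y_je^{itW_j}-\beta^{\rm T}\zeta_j(t).$$

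The functions $v$, $\zeta_j$ and $\xi_j$ are set to zero where $\varphi(t)=0$. The factor $v$ keeps them bounded near such points. By (3),

$$m(t)\equiv E\xi_j(t\mid\beta^0)=v(t)\varphi(t)\int e^{itx}h(x)\,dF(x).\tag{4}$$

For a positive, even weight function $w$, define

$$S=\int_{|t|\le n^2}\Big|n^{-1/2}\sum_j\xi_j(t\mid\hat\beta)\Big|^2w(t)\,dt.\tag{5}$$

Apart from $v$, the truncation and a factor $n$, this is the statistic of [10]. However, we shall allow $w$ to be nonintegrable.

**2.3. Scanning over frequencies.** Put $\ell_n=(\log\log n)^{1/2}$, $\nu=\lfloor n/2\rfloor$ and $\langle f_1,f_2\rangle_T=\int_{-T}^Tf_1\bar f_2$. All our functions of $t$ satisfy $f(-t)=\overline{f(t)}$, so inner products are real. Let $\tilde\beta$ be the version of $\hat\beta$ computed from the first $\nu$ observations, and define

$$Z_{Tk}=(\nu T)^{-1/2}\sum_{j\le\nu}\langle\xi_j(\cdot\mid\tilde\beta),\xi_k(\cdot\mid\tilde\beta)\rangle_T,\qquad \nu<k\le2\nu.$$

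The *scan* rejects $H_0$ if, for some $T\in\{1,2,4,\ldots\}$ with $T\le n^2/\ell_n^2$,

$$\nu^{-1/2}\sum_kZ_{Tk}>2\ell_n\Big(1+\nu^{-1}\sum_kZ_{Tk}^2\Big)^{1/2}.\tag{6}$$

For each $T$ this is a cross $U$-statistic of the kind studied by Kim and Ramdas [13].

**2.4. Implementing the bootstrap test.** Fix a level $\tau\in(0,1)$.

(a) With $\bar\zeta=n^{-1}\sum_j\zeta_j$, compute $\hat\psi_j=\xi_j(\cdot\mid\hat\beta)-\bar\zeta^{\rm T}\hat M^{-1}(b_j-M_j\hat\beta)$.

(b) Draw independent symmetric signs $e_j$, and obtain $S^*$ from (5) by replacing $\xi_j(\cdot\mid\hat\beta)$ by $e_j\hat\psi_j$.

(c) The *bootstrap test* rejects if $P(S^*\ge S\mid\text{data})\le\tau$.

(d) The *combined test* rejects if either the scan or the bootstrap test rejects, the latter using the weight $w_1$ defined below.

Multipliers were applied to degenerate $U$-statistics in [6], and to specification testing under measurement error in [20].

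## 3. Choice of weight and computational issues.

In [10], $w$ decays faster than any power. To see what is lost, let $X$ be uniform on $[0,1]$ and $g(x)=T^{-s}\Psi(x)\cos Tx$. Here $\Psi\ne0$ is smooth and supported in $(0,1)$, and $T=n^{b/s}$. Then $g$ has bounded Hölder norm of order $s$, and $\rho\asymp n^{-b}$. But the integral in (4) is smaller than every power of $1/n$ for $|t|\le T/2$, and so is $\int_{|t|>T/2}w$. Hence $n\int|m|^2w\to0$, with or without the factor $v$.

We use instead the weights

$$w_\lambda(t)=(1+|t|)^{-1/2}\Big\{1+\Big|\log\frac{1+|t|}\lambda\Big|\Big\}^{-1},\qquad\lambda\ge1,\tag{7}$$

which satisfy $\int w_\lambda^2\le4$. The statistics $S$ and $S^*$ may then diverge, and in the theory we center both by

$$D=n^{-1}\sum_j\int_{|t|\le n^2}|\xi_j(t\mid\hat\beta)|^2w(t)\,dt.$$

This quantity cancels in step (c). Moreover, $S$ and all the replicates of $S^*$ are values of one quadratic form, given by the Gram matrix of the $\hat\psi_j$. No estimator is recomputed during resampling.

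## 4. Theoretical properties.

For results about a single distribution we assume that

(8) $E\{W^{4p}+\varepsilon^2(1+W^{2p})\}<\infty$, $M$ is nonsingular, and the measure $\mathcal S\mapsto E(\varepsilon^21\{W\in\mathcal S\})$ is not concentrated on $p+1$ points.

When $E(\varepsilon^2\mid U,X)$ is constant, this follows from condition (14) of [10].

For uniform results, fix a distribution of $U$ with $E|U|^{5p}<\infty$, and a sufficiently large constant $B$. Put $R=1+|Y|+|W|^p$. Let $\mathcal P$ be the class of distributions satisfying (1) for which

(9) $ER^5\le B$; $W$ has a density with $f_W(z)E(R^4\mid W=z)\le B$; and $E\varepsilon^2$ and the eigenvalues of $M$ are at least $1/B$.

The first two parts hold for every $F$ on $[0,1]$ if $E(|Y|^5\mid U,X)$ is bounded and $U$ has a density with $(1+|u|)^{4p}f_U(u)$ bounded.

Let $\mathcal P_0$ consist of the members of $\mathcal P$ that satisfy $H_0$. For $s>0$ and $0\le\eta\le1$, let $\mathcal P_1(s,\eta,r)$ consist of the members for which:

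- $F$ is supported in $[0,1]$ and dominates $\eta$ times Lebesgue measure there;
- $g$ has Hölder norm of order $s$ at most $B$ on $[0,1]$;
- $\rho\ge r$.

The Hölder norm controls the derivatives up to order $k=\lceil s\rceil-1$ and the Hölder constant of $g^{(k)}$ with exponent $s-k$. When $\eta=0$, $F$ may be discrete or singular.

A sequence of tests has *level* $\tau$ if $\limsup_n\sup_{\mathcal P_0}P(\text{reject})\le\tau$. Given $s$ and any sequence $\eta=\eta_n$, it *attains the rate* $r_n$ if

$$\lim_{c\to\infty}\liminf_{n\to\infty}\inf_{\mathcal P_1(s,\eta,cr_n)}P(\text{reject})=1.$$

The rate is *minimax* if some sequence of level $\tau$ attains it, while every sequence of level $\tau$ satisfies

$$\lim_{c\to0}\limsup_{n\to\infty}\inf_{\mathcal P_1(s,\eta,cr_n)}P(\text{reject})\le\tau.$$

We call $U$ *ordinary smooth* of order $\alpha>0$ if, for some $C>0$,

(10) $|\varphi^{(k)}(t)|\le C(1+|t|)^{-\alpha}$ for $0\le k\le p$, and each interval of length $C$ contains a point at which $|\varphi(t)|\ge C^{-1}(1+|t|)^{-\alpha}$.

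For the corresponding lower bounds only, we also assume that

(11) outside a compact set, $U$ has a density, possibly zero, with $|f_U^{(k)}|\le Cf_U$ for $1\le k\le\lceil\alpha\rceil$.

Laplace, gamma and uniform distributions satisfy (10) and (11), as do convolutions of a uniform distribution with itself.

**THEOREM 1.** *In parts* (a)–(c)*, assume* (1) *and* (8)*, and let $w$ be integrable.*

(a) *Under $H_0$, $S-D$ converges in distribution to a continuous law.*

(b) *Under $H_0$, the conditional distribution of $S^*-D$ converges in probability to the same law, and the rejection probability of the bootstrap test tends to $\tau$.*

(c) *Keep the distribution of $(X,U,\varepsilon)$ fixed, and let $g=q+c_n\gamma$, where $q$ is a polynomial of degree at most $p$, $c_n$ is bounded and $n^{1/2}c_n\to\infty$. Suppose $E\{\gamma(X)^2(1+W^{2p})\}<\infty$ and $\gamma$ is not $F$-almost everywhere such a polynomial. If either $\varphi$ vanishes on no interval, or $Ee^{c|X|}<\infty$ for some $c>0$, then the power of the bootstrap test tends to* 1.

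(d) *The combined test satisfies $\sup_{\mathcal P_0}|P(\text{reject})-\tau|\to0$. Its power tends to* 1 *along every sequence in* (c) *that lies in $\mathcal P$.*

Put $s_0=\alpha+\frac14$, $n'=n/\ell_n$ and

$$r(n,s,\eta)=\big\{n^s\max(\eta,n^{-1/2})^{(s-s_0)_+}\big\}^{-1/(2s+2s_0)}.$$

**THEOREM 2.** *Assume* (10) *and* (11).

(a) *For every $s>0$ and every sequence $\eta$ in $[0,1]$, the minimax rate is $r(n,s,\eta)$. In particular, it is*

$$n^{-2s/(4s+4\alpha+1)}\ \text{ for fixed }\eta>0,\qquad \max\{n^{-2s/(4s+4\alpha+1)},\,n^{-1/4}\}\ \text{ for }\eta=0.$$

(b) *The combined test attains $r(n',s,\eta)$ for all $s\ne s_0$ and all $\eta$. For $s>s_0$ it also attains $n^{-1/4}$. If the rejection rule at the end of Section* A.5 *is added, it attains $r(n',s_0,\eta)$ as well, and Theorem* 1(d) *remains true.*

(c) *Fix $\eta>0$ and $0<s_1<s_2$. The combined test attains $r(n',s,\eta)$ uniformly in $s\in[s_1,s_2]$. Conversely, there is a $c>0$ such that every sequence of tests of level $\tau$ satisfies*

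$$\limsup_{n\to\infty}\ \inf_{s_1\le s\le s_2}\ \inf_{\mathcal P_1(s,\eta,\,c\,r(n',s,\eta))}P(\text{reject})\le\tau.$$

**THEOREM 3.** *Let $s>0$ and the sequence $\eta$ be arbitrary.*

(a) *With no condition on $\varphi$, the combined test attains the rate $(\log\log n/\log n)^s$. This rate is minimax if $|\varphi(t)|\le C\exp(-c|t|^\kappa)$ for some $\kappa>1$ and $c,C>0$, and in particular if $U$ is normal.*

(b) *If $c\exp(-C|t|^\kappa)\le|\varphi(t)|\le C\exp(-c|t|^\kappa)$ with $0<\kappa\le1$, the minimax rate is $(\log n)^{-s/\kappa}$, and the combined test attains it.*

Theorem 1(c) implies the power statement (18) of [10] for our test, and it also covers fixed alternatives. In [10], $X$ must be bounded and the zeros of $\varphi$ must be isolated. Here either condition suffices, and neither is needed for calibration.

The barrier $n^{-1/4}$ has a simple cause. Suppose a short interval holds a fraction $n^{-1/2}$ of the design. Measurement error mixes its observations with many more from elsewhere, so a departure of constant height on that interval is only just detectable. This differs from the rate $n^{-1/4}$ in error-free regression [9], which concerns very rough alternatives. The rate for normal errors is faster than the familiar estimation rate $(\log n)^{-s/2}$ of [8] because $X$ is bounded.

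We do not determine sharp constants, or minimax rates for unbounded $X$. The lower bounds use experimental errors that depend on $X$, as (1) permits. They make no claim about the smaller model in which $\varepsilon$ and $X$ are independent.

## 5. Extension to an unknown error distribution.

Suppose a second measurement $W'=X+U'$ is available, where $U'$ is independent of $(X,U)$ and $E(\varepsilon\mid X,U,U')=0$. The distributions of $U$ and $U'$ are fixed but unknown, and need not be equal or symmetric. We use one measurement as an instrument for the other, in the spirit of [11].

With $\mathbf x(z)=(1,z,\ldots,z^p)^{\rm T}$, redefine

$$v=1,\qquad\zeta_j(t)=\mathbf x(W_j')e^{itW_j},\qquad M_j=\mathbf x(W_j)\mathbf x(W_j')^{\rm T},\qquad b_j=Y_j\mathbf x(W_j).$$

The tests are otherwise unchanged. In particular, $\varphi$ is never estimated. Replace $|W|$ by $|W|+|W'|$ in the moment conditions and in $R$.

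**THEOREM 4.** *Theorem* 1*, and the rates asserted for the combined test in Theorems* 2 *and* 3*, hold for these tests, except for the assertion about the added rule at $s=s_0$. The lower bounds in Theorem* 2 *remain valid when $W'$ is observed and $U'$ is logistic.*

The added rule is excluded because it requires knowledge of $\varphi$. Without it, the rate we prove at $s=s_0$ for arbitrary $\eta$ is $(n')^{-1/4}(\log n)^{1/2}$.

## APPENDIX: PROOFS OF THEOREMS 1–4

### A.1. Notation and a bound for quadratic forms.

Constants $c$ and $C$ may change from line to line. They do not depend on $n$, $\eta$, $\lambda$, $T$ or the member of $\mathcal P$, and the symbols $O_p$ and $o_p$ are uniform in the same sense. We use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2(\mathbb R)$, $\|\cdot\|_T$ for $L^2[-T,T]$, $H^\sigma$ for Sobolev spaces, and a superscript Ft for Fourier transforms.

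Write $\xi_j=\xi_j(\cdot\mid\beta^0)$, $\hat\xi_j=\xi_j(\cdot\mid\hat\beta)$, $G=E\zeta_j$ and $\delta=\hat\beta-\beta^0$. The vector $\beta^0$ is bounded, and

$$\hat\xi_j=\xi_j-\delta^{\rm T}\zeta_j,\qquad\delta=\hat M^{-1}n^{-1}\sum_j(b_j-M_j\beta^0)=O_p(n^{-1/2}).$$

Let each of $\chi_j,\chi_j'$ stand for $\xi_j$ or a component of $\zeta_j$, and put $\chi_j^\circ=\chi_j-E\chi_j$.

Each $\chi_j(t)$ is a sum of at most $p+2$ terms $a(t)Qe^{itW_j}$, where $a$ is bounded and nonrandom and $Q\in\{Y_j,1,W_j,\ldots,W_j^p\}$. Thus $|\chi_j|\le CR_j$. The inner product of $f$ with such a term is $Q$ times a Fourier transform evaluated at $W_j$. Hence (9) and Plancherel's identity give

$$E\langle f,\chi_j\rangle^2\le C\|f\|^2,\qquad E\langle f,\chi_j\rangle_T^4\le CT\|f\|_T^4.\tag{A.1}$$

For the second bound we also used that the transform is at most $CT^{1/2}\|f\|_T$ in modulus. The $L^2$ Fourier transform defines $\langle f,\chi_j\rangle$ for every $f\in L^2$, and the first bound shows that $\|m\|+\|G_k\|\le C$.

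**LEMMA 1.** *Let $[\cdot,\cdot]$ be a nonrandom semi-inner product such that $E[\chi_1,\chi_1]<\infty$ and $E[\chi_1,\chi_2']^2\le\theta^2$ for all choices of $\chi,\chi'$. Then*

$$n^{-1}\sum_{j\ne k}[\hat\xi_j,\hat\xi_k]=(n-1)[m,m]+O_p\{\theta+(\theta n[m,m])^{1/2}\}.$$

PROOF. The second-moment operator of $\chi_1$ has Hilbert–Schmidt norm at most $\theta$, so $E[f,\chi_1]^2\le\theta[f,f]$. Also $[G_k,G_k]=E[\zeta_{1k},\zeta_{2k}]\le\theta$. Substitute $\hat\xi_j=(m-\delta^{\rm T}G)+(\xi_j^\circ-\delta^{\rm T}\zeta_j^\circ)$, expand, and take $\delta$ outside the sums. The sums $\sum_j[f,\chi_j^\circ]$, with $f=m$ or $G_k$, have second moment at most $n\theta[f,f]$. The sums $n^{-1}\sum_{j\ne k}[\chi_j^\circ,\chi_k'^\circ]$ have second moment at most $2\theta^2$. The result follows. □

For $[f_1,f_2]=\int f_1\bar f_2\,\omega$, with $\omega\ge0$ even and integrable, we may take

$$\theta=C\int\omega,\qquad\text{or, under (9),}\qquad\theta=C\|\omega\|.\tag{A.2}$$

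The second choice follows from (A.1) on conditioning on $\chi_1$ and taking $f=\omega\chi_1$.

### A.2. The bootstrap test.

We treat together the case of integrable $w$ under (8), and the case $w=w_1$ under (9). Put $V=S-D$ and $V^*=S^*-D$, and let $V_K,V_K^*$ be their parts arising from $|t|\le K$. Let $[\cdot,\cdot]$ have weight $w(t)1\{K<|t|\le n^2\}$. By (A.2), Lemma 1 applies with a value $\theta_K$ that is free of $n$ and tends to zero as $K\to\infty$.

With $\delta^*=n^{-1/2}\sum_je_j\hat M^{-1}(b_j-M_j\hat\beta)=O_p(1)$, we have

$$V^*-V_K^*=n^{-1}\sum_{j\ne k}e_je_k[\hat\xi_j,\hat\xi_k]-2n^{-1/2}\sum_je_j[\hat\xi_j,\bar\zeta^{\rm T}\delta^*]+[\bar\zeta^{\rm T}\delta^*,\bar\zeta^{\rm T}\delta^*].$$

Expanding in $\delta$ and taking second moments shows that the first term is $O_p(\theta_K)$.

Let $\bar\zeta_k$ be a component of $\bar\zeta$. Then $[\chi_j,\bar\zeta_k]$ is the sum of a term with second moment at most $\theta_K^2$ and a diagonal term bounded by $Ca_nR_j^2$, where $a_n=n^{-1}\int_{|t|\le n^2}w\to0$. Now $a_n^2n^{-1}\sum R_j^4=o_p(1)$. This is clear under (9), while for integrable $w$ it follows from $a_n=O(1/n)$ and $\sum R_j^4\le(\sum R_j^2)^2$. Therefore $n^{-1}\sum_j[\chi_j,\bar\zeta_k]^2=O_p(\theta_K^2)+o_p(1)$.

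After $\delta^*$ is factored out, this bounds the conditional variance of the second term and, by Cauchy–Schwarz, the square of the third. So, whether or not $H_0$ holds,

$$V^*-V_K^*=O_p(\theta_K)+o_p(1).\tag{A.3}$$

Taking $K=0$ gives $V^*=O_p(1)$. Lemma 1 now yields the following.

(A.4) For large $n$, the power of the bootstrap test is as close to 1 as desired whenever $n\int_{|t|\le n^2}|m|^2w$ exceeds a sufficiently large constant.

In Theorem 1(c), $m=c_nv\varphi\mu_0^{\rm Ft}$ for a fixed nonzero signed measure $\mu_0$. The open set where $\mu_0^{\rm Ft}\ne0$ meets $\{\varphi\ne0\}$ if the latter is dense. It also does so if $X$ has an exponential moment, because $\mu_0^{\rm Ft}$ is then real analytic. Thus (A.4) proves part (c) and the power assertion in (d).

Now assume $H_0$, so that $V-V_K=O_p(\theta_K)$. Put $\psi_j=\xi_j-G^{\rm T}(EM_j)^{-1}(b_j-M_j\beta^0)$. In the Hilbert space $\mathcal H=L^2([-K,K],w)$,

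$$n^{-1/2}\sum\hat\xi_j=n^{-1/2}\sum\psi_j+o_p(1),\qquad n^{-1}\sum\|\hat\psi_j-\psi_j\|_{\mathcal H}^2=o_p(1).$$

For independent, identically distributed, centered, square-integrable elements of a separable Hilbert space, the normalized sum has a Gaussian limit. The sum with random signs has, conditionally, the same limit [15, Chapter 10]. Thus $V_K$, and conditionally $V_K^*$, converge in law to

$$\Xi_K=\sum_ld_{lK}N_l^2-E\|\xi_1\|_{\mathcal H}^2.$$

Here the $N_l$ are independent standard normal variables and $d_{1K}\ge d_{2K}\ge\cdots$ are the eigenvalues of the covariance of $\psi_1$.

We claim that $d_{11}>0$. The variable $\psi_1(t)$ is a function of $(X,U)$ plus the orthogonal term $\varepsilon\{v(t)e^{itW}-\pi_t(W)\}$, where $\pi_t$ is a polynomial of degree at most $p$. If $d_{11}=0$, then for almost all small $t$ the function $e^{itz}$ agrees with such a polynomial on the support of the measure in (8). A divided difference over $p+2$ points of that support gives a nontrivial exponential sum vanishing on an interval. This is impossible.

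Since $d_{1K}\ge d_{11}$ for $K\ge1$, the distribution functions of the $\Xi_K$ are uniformly equicontinuous. The bound on $V-V_K$ then gives

$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_x|P(V\le x)-P(\Xi_K\le x)|=0.$$

Hence these distribution functions converge uniformly to a continuous one, which is the limit for $V$. By (A.3) it is also the conditional limit for $V^*$. The bootstrap $p$-value is therefore asymptotically uniform, proving (a) and (b).

For uniformity, take any sequence in $\mathcal P_0$. Along a subsequence, $\beta^0$ and the law of $(X,U,\varepsilon)$ converge. By (9), $R^4$ is uniformly integrable, and the limit satisfies (1), $H_0$ and (8). For the last part of (8), note that in the limit $W$ has a density and $E\varepsilon^2\ge1/B$. Skorokhod's representation couples each observation to one from the limit, so that the corresponding $\psi_j$ and $\xi_j$ converge in mean square in $\mathcal H$. The preceding argument therefore applies along the subsequence. So the rejection probability tends to $\tau$ uniformly on $\mathcal P_0$.

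### A.3. The scan.

Assume $H_0$. Let $\mathcal E$ be the event $|\tilde\beta-\beta^0|\le C_1n^{-1/2}$, whose probability is near 1 for large $C_1$. On $\mathcal E$, $Z_{Tk}$ is a linear combination, with bounded coefficients, of terms $T^{-1/2}\langle f,\chi_k'\rangle_T$. Here $f$ is a component of $G$ or a sum $\nu^{-1/2}\sum_{j\le\nu}\chi_j^\circ$.

In both cases $E\|f\|_T^2\le CT$. For the sum, condition on observation $k$, expand the fourth power, and use (A.1) and $\|\chi_k'\|_T^2\le CTR_k^2$. This gives $E\langle f,\chi_k'\rangle_T^4\le C(T^2+T^3/\nu)$. For a component of $G$, (A.1) gives the bound $CT$. Hence

$$E(Z_{Tk}^2;\mathcal E)\le C,\qquad E(Z_{Tk}^4;\mathcal E)\le C(1+T/n).\tag{A.5}$$

Let $z_T$ and $\sigma_T^2$ be the first and second moments of $Z_{Tk}$ given the first half of the sample. The conditional mean of $\xi_k(\cdot\mid\tilde\beta)$ is $-(\tilde\beta-\beta^0)^{\rm T}G$, and $E\langle f,G_l\rangle_T^2\le C$. So $E(\nu z_T^2;\mathcal E)\le C/T$.

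Sum over the dyadic $T\le n^2/\ell_n^2$, using this bound, (A.5) and Chebyshev's inequality. Outside a subset of $\mathcal E$ of probability $o(1)$, we obtain for all these $T$

$$\nu^{1/2}|z_T|\le\ell_n/4,\qquad1+\nu^{-1}\sum_kZ_{Tk}^2\ge\max(1,\sigma_T^2).$$

Then (6) implies $\nu^{-1/2}\sum_k(Z_{Tk}-z_T)>\frac74\ell_n\max(1,\sigma_T)$.

For independent copies of a centered variable $Z$ with variance at most $\sigma^2$, the nonuniform Berry–Esseen inequality [18, Chapter V] gives

$$P\Big(\nu^{-1/2}\sum_{k\le\nu}Z_k>y\Big)\le e^{-y^2/(2\sigma^2)}+C\nu^{-1/2}y^{-3}E|Z|^3,\qquad y>0.$$

Apply this conditionally, and bound third moments by (A.5) and Cauchy–Schwarz. The remaining rejection probability on $\mathcal E$ is at most

$$\sum_T\{(\log n)^{-3/2}+C(n^{-1}+Tn^{-2})^{1/2}\}\to0.$$

This completes the proof of Theorem 1.

For known $s$ and $\eta$ we shall also use the *$\lambda$-test*, which has weight $w_\lambda$ and rejects when $S-D$ exceeds a constant. By Lemma 1 and (A.2), a constant not depending on $\lambda$ gives level $\tau$.

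**LEMMA 2.** *Put $\Lambda(T)=1+|\log(T/\lambda)|$ for the $\lambda$-test, and $\Lambda(T)=\min(1+\log T,\ell_n)$ for the combined test. Given any power less than* 1*, there is a $C_0$ such that, for large $n$, the test has at least that power against each member of $\mathcal P$ violating*

$$\|m\|_T^2\le C_0n^{-1}T^{1/2}\Lambda(T)\qquad\text{for all }T\ge1.\tag{A.6}$$

PROOF. For $|t|\le T$ we have $1/w_\lambda(t)\le CT^{1/2}\{1+|\log(T/\lambda)|\}$. Since $\|m\|\le C$, there is no violation with $T>n^2$ if $C_0$ is large. Thus Lemma 1 deals with the $\lambda$-test, and (A.4) deals with the combined test when the violating $T$ has $1+\log T\le\ell_n$.

Otherwise $T\ge\ell_n^2$, and $\|m\|\le C$ forces $T\le n^2/(2\ell_n^2)$. Round $T$ up to a power of 2, and put $x=\nu T^{-1/2}\|m\|_T^2\ge cC_0\ell_n$. Write the two half-sample means of $\xi_j(\cdot\mid\tilde\beta)$ as $m+E_1$ and $m+E_2$. Each $E_l$ is a combination, with $O_p(1)$ coefficients, of the $n^{-1/2}G_k$ and the means of the $\chi_j^\circ$ over half $l$. By (A.1),

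$$\langle m,E_l\rangle_T=O_p(n^{-1/2}\|m\|_T),\quad\langle E_1,E_2\rangle_T=O_p(T^{1/2}/n),\quad\|E_1\|_T^2=O_p(T/n).$$

The left side of (6) is $\nu T^{-1/2}\langle m+E_1,m+E_2\rangle_T=x+O_p(1+x^{1/2})$. By (A.1) again, the right side is $\ell_nO_p(1+x^{1/2}T^{-1/4})=O_p\{\ell_n+(\ell_nx)^{1/2}\}$. So (6) holds with the required probability if $C_0$ is large. □

### A.4. Upper bounds in Theorem 2.

We use the Logvinenko–Sereda theorem; see [14]. It states that if a set $\mathcal S$ meets every interval of some fixed length in measure at least $c>0$, then $\int|f|^2\le C\int_{\mathcal S}|f|^2$ for all $f\in L^2$ with spectrum in $[-2,2]$.

**LEMMA 3.** *Assume* (10) *and fix $K\ge0$. For all $T\ge1$ and all finite signed measures $\mu$ on $[0,1]$,*

$$\int\frac{|\mu^{\rm Ft}(t)|^2}{(1+|t|/T)^K}\,dt\le C\int\frac{(1+|t|)^{2\alpha}|v\varphi\mu^{\rm Ft}(t)|^2}{(1+|t|/T)^K}\,dt.$$

PROOF. By (10), including the bound on $\varphi'$, the set $\mathcal S=\{t:|\varphi(t)|\ge c(1+|t|)^{-\alpha}\}$ has the property above for small $c$. Each $\phi_k$ is a polynomial in the ratios $\varphi^{(l)}/\varphi$, $l\le k$, so $v$ is bounded below on $\mathcal S$.

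Let $\omega(t)=(1+|t|/T)^{-K/2}(1+|t|/T')^{-1}$, with $T'\ge1$. The ratio $\omega(t-u)/\omega(t)$ and its reciprocal are at most $(1+|u|)^{1+K/2}$. Convolve $\omega$ with a fixed Schwartz probability density having spectrum in $[-1,1]$. The result satisfies $\tilde\omega\asymp\omega$, uniformly in $T$ and $T'$. Apply the theorem to $\mu^{\rm Ft}\tilde\omega$, and let $T'\to\infty$. □

By Lemma 2, it suffices to show that (A.6) bounds $\rho$ by a constant multiple of the stated rate. Take $d\mu=h\,dF$, so that $m=v\varphi\mu^{\rm Ft}$ and $\mu$ has total variation at most $\rho$. Use Lemma 3 with $K=2\alpha+2$, split the right side at the points $\pm2^lT$, and note that $\Lambda(2^lT)\le(1+l)\Lambda(T)$. We obtain

$$\|\mu^{\rm Ft}\|_T\le Cn^{-1/2}T^{s_0}\Lambda(T)^{1/2}.\tag{A.7}$$

Extend $h$ from $[0,1]$ to a function supported in $[-1,2]$, by higher-order reflection and a smooth cutoff. This increases its Hölder and $L^2$ norms by bounded factors, so $\|h\|\le C\min(1,\eta^{-1/2}\rho)$. Let $h_T$ be its convolution, at bandwidth $1/T$, with a kernel whose Fourier transform is smooth, equals 1 near zero and vanishes outside $[-1,1]$. Then $\|h_T\|\le C\|h\|$, and $h-h_T$ is $O(T^{-s})$ both uniformly and in $L^2$.

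For powers of two $1\le T_1\le T_2$, insert

$$h=h_{T_1}+\sum_{T_1<T\le T_2}(h_T-h_{T/2})+(h-h_{T_2})$$

in $\rho^2=\int h\,d\mu$, the sum being dyadic. Parseval's identity gives

$$\rho^2\le C\Big\{\|h\|\,\|\mu^{\rm Ft}\|_{T_1}+\sum_{T_1<T\le T_2}T^{-s}\|\mu^{\rm Ft}\|_T+T_2^{-s}\rho\Big\}.\tag{A.8}$$

This step uses no smoothness of $F$.

Consider first the $\lambda$-test. If $s<s_0$, take $T_1=1$ and $T_2=\lambda\asymp n^{1/(2s+2s_0)}$. Then (A.7) and (A.8) give $\rho^2\le C(\lambda^{-2s}+\lambda^{-s}\rho)$, so $\rho\le C\lambda^{-s}\asymp r(n,s,\eta)$.

If $s>s_0$, put $\bar\eta=\max(\eta,n^{-1/2})$, take $T_1=\lambda\asymp(n\bar\eta^2)^{1/(2s+2s_0)}$, and let $T_2\to\infty$. Then

$$\rho^2\le C\bar\eta\lambda^{-s}(\|h\|+\lambda^{-s}).$$

When $\eta\ge n^{-1/2}$, use $\|h\|\le C\bar\eta^{-1/2}\rho$. Otherwise take $\lambda=1$ and use $\|h\|\le C$. In both cases $\rho\le C\bar\eta^{1/2}\lambda^{-s}\asymp r(n,s,\eta)$.

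For the combined test, the inequality $\Lambda\le\ell_n$ gives the same conclusions with $n'$ in place of $n$. The inequality $\Lambda\le1+\log T$ gives the case $\lambda=1$, and hence $\rho\le Cn^{-1/4}$ for $s>s_0$.

For fixed $\eta>0$, take $T_1=T_2\asymp(n')^{1/(2s+2s_0)}$. The sum in (A.8) is then empty, and $\rho\le CT_1^{-s}$ uniformly in $s\in[s_1,s_2]$. Finally, for $s=s_0$, the choice $T_1=1$, $T_2\asymp n$ gives the bound quoted after Theorem 4.

### A.5. The critical case $s=s_0$.

Here every scale contributes equally to (A.8). To avoid the resulting logarithm, we let the data choose the scale separately at each location.

*Step 1: The statistic.* Fix an integer $k\ge2s+3$, and let $N$ be the cardinal B-spline of order $k$, supported on $[0,k]$. For a dyadic interval $J=[x_J,x_J+|J|)$, put $N_J(x)=N\{1+(x-x_J)/|J|\}$, and denote its support by $J^*$. Then $N_J\ge c$ on $J$, and the $N_J$ of any one length sum to 1.

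Unless stated otherwise, sums over $J$ extend over intervals for which $1/n\le|J|\le1$ and $J^*$ meets $[0,1]$. The *neighbors* of $J$ are the intervals $J+2kl|J|$, for $0\le l<k$. They include $J$ itself.

For any coefficients,

$$\Big\|\sum_Jc_J|J|^{\alpha-1/2}N_J\Big\|_{H^\alpha}^2\le C\sum_Jc_J^2.\tag{A.9}$$

Indeed, let $u_l$ be the part with $|J|=2^{-l}$, and $\bar c_l$ the Euclidean norm of its coefficients. Differentiation and interpolation give $\|u_l\|_{H^\sigma}\le C2^{l(\sigma-\alpha)}\bar c_l$ for $0\le\sigma\le2\alpha$. So, for $l\le l'$,

$$|\langle u_l,u_{l'}\rangle_{H^\alpha}|\le C\|u_l\|_{H^{2\alpha}}\|u_{l'}\|\le C2^{-\alpha(l'-l)}\bar c_l\bar c_{l'},$$

and summing proves (A.9).

For a linear combination $u$ of these splines, Lemma 3 with $T=1$ and $K=2\alpha$ gives $|\int u\,d\mu|\le C\|u\|_{H^\alpha}\|v\varphi\mu^{\rm Ft}\|$ for every finite signed measure $\mu$ on $[0,1]$. Apply Riesz's theorem in the closure of the space of square-integrable functions of the form $v\varphi\mu^{\rm Ft}$. We obtain a known function $a_u$, linear in $u$, with

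$$\|a_u\|\le C\|u\|_{H^\alpha},\qquad\langle a_u,m\rangle=\int uh\,dF,\qquad\langle a_u,G_0\rangle=\int u\,dF.\tag{A.10}$$

Write $a_J$ when $u=N_J$.

Put $y_J=n^{1/2}|J|^{2s-1}\int N_J\,dF$, and let $y_J^-$ be the minimum of $y_{J'}$ over the neighbors $J'$ of $J$. Define $\hat y_J$ by replacing the integral by $\nu^{-1}\sum_{j\le\nu}\langle a_J,\zeta_{j0}\rangle$. By (A.1), (A.9) and (A.10), this estimator is unbiased, with variance at most $C|J|^{4s-2}|J|^{1-2\alpha}=C|J|^{2\alpha}$. Hence $\Delta_J=\max_{J'}|\hat y_{J'}-y_{J'}|$ satisfies $E\sum_J|J|\Delta_J\le C$. Define

$$\omega_J=\frac{1\{\hat y_J>2\}}{1+\min_{J'}|\hat y_{J'}|},\qquad[f_1,f_2]=\sum_J\omega_J|J|^{2s-1}\langle a_J,f_1\rangle\langle a_J,f_2\rangle.$$

Let $V^\dagger$ be the statistic in Lemma 1, computed entirely from the second half of the sample, divided by $\theta^\dagger=(1+\sum_J\omega_J^2|J|)^{1/2}$.

Condition on the first half. Since $|J|^{2s-1}=|J|^{1/2}|J|^{2\alpha-1}$, (A.1), (A.9) and (A.10) give, for distinct observations $j,j'$ in the second half,

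$$E[\chi_j,\chi_{j'}']^2\le C\sum_J\omega_J^2|J|\,E\langle|J|^{\alpha-1/2}a_J,\chi_j\rangle^2\le C\sum_J\omega_J^2|J|.$$

Thus Lemma 1 applies with $\theta=C\theta^\dagger$. In particular, $V^\dagger=O_p(1)$ on $\mathcal P_0$. From now on we work under the alternative.

*Step 2: A packing inequality.* For $x\ge1$,

$$\sum_{J:\,y_J^-\le x}|J|\min(y_J,x)\le Cx.\tag{A.11}$$

To prove this, consider all the neighbors $I$ that satisfy $y_I\le x$, and keep those that are maximal under inclusion. They are disjoint, have bounded total length, and satisfy $F(I)\le Cxn^{-1/2}|I|^{1-2s}$. Assign each $J$ in (A.11) to a maximal $I$ containing one of its neighbors. Those with $J^*\subset I$ contribute at most

$$n^{1/2}\sum_{J^*\subset I}|J|^{2s}\int N_J\,dF\le Cn^{1/2}|I|^{2s}F(I)\le Cx|I|.$$

The others have $|J|\le|I|$ and lie within $C|J|$ of an endpoint of $I$. Their total length is at most $C|I|$, so they too contribute at most $Cx|I|$. Summing over $I$ proves (A.11).

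*Step 3: An expansion of $h$.* Extend $h$ as in Section A.4. Call $J$ *active* if $|h|\ge|J|^s$ throughout the support of $N_{J'}$ for some neighbor $J'$. Each $J'$ is a neighbor of at most $k$ intervals, and $\sum_{l:\,2^{-ls}\le|h(x)|}2^{-2ls}\le Ch(x)^2$. Therefore

$$\sum_{J\text{ active}}|J|y_J^-\le Cn^{1/2}\rho^2.\tag{A.12}$$

We claim that there are coefficients such that

$$\sup_{[0,1]}\Big|h-\sum_Jc_JN_J\Big|\le Cn^{-s},\qquad|c_J|\le C|J|^s,\qquad c_J=0\text{ unless }J\text{ is active}.\tag{A.13}$$

If $J$ is inactive, then $|h|<|J|^s$ at $k$ points that are at least $|J|$ apart and within $C|J|$ of $J$. Lagrange interpolation of the Taylor polynomial of $h$ then shows that $|h|\le C_1|J|^s$ within distance $2k|J|$ of $J$.

We use two standard spline facts [7, Chapter 5]. The quasi-interpolant $\sum_{|J|=2^{-l}}d_JN_J$, summed over the whole line, is uniformly within $C2^{-ls}$ of $h$ and has $|d_J|\le C\sup_{J^*}|h|$. Also, the coefficients of any spline at one level are bounded by a constant times its supremum.

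Delete from the quasi-interpolant the terms with $|d_J|\le C_2|J|^s$, call the result $u_l$, and put $u_{-1}=0$. Then $\sup|h-u_l|\le C2^{-ls}$. The spline spaces are nested, so $u_l-u_{l-1}=\sum_{|J|=2^{-l}}c_JN_J$ with $|c_J|\le C|J|^s$. If $c_J\ne0$, then $J^*$ lies in the support of a retained term of $u_l$ or $u_{l-1}$. For $C_2$ large, this forces $|h|>C_1|J|^s$ somewhere within $2k|J|$ of $J$, so $J$ is active. Summing over $l$ proves (A.13).

*Step 4: Conclusion.* If $\Delta_J\le\frac12$, then $\omega_J=0$ implies $y_J\le3$, while $\omega_J>0$ implies $y_J>1$ and $1/\omega_J\asymp1+y_J^-$. If $\Delta_J>\frac12$, then $\omega_J^2\le2\Delta_J$. In that case also, $\omega_J=0$ implies $y_J\le5\Delta_J$, and $\omega_J>0$ implies $1/\omega_J\le y_J^-+3\Delta_J$. Since $\sum|J|\Delta_J=O_p(1)$, we deduce that

$$\theta^\dagger=O_p(1),\qquad\sum_{\omega_J=0}|J|y_J=O_p(1),\qquad\sum_{\omega_J>0,\ J\text{ active}}\frac{|J|}{\omega_J}\le O_p(1)+Cn^{1/2}\rho^2.\tag{A.14}$$

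For the first bound, sum (A.11) over $x=1,2,4,\ldots$ with weights $x^{-2}$. For the second, use (A.11) with $x=3$. For the third, use it with $x=1$, together with (A.12).

Let $u=\sum_{\omega_J>0}c_JN_J$. If $0\le t_l\le2^{-ls}$, then $(\sum_l t_l)^2\le2\sum_lt_l\sum_{l'\ge l}t_{l'}\le C\sum_l2^{-ls}t_l$. Apply this with $t_l=2^{-ls}\sum_{|J|=2^{-l},\,\omega_J=0}N_J$. Since $s>\frac14$, (A.13) and (A.14) give

$$\int(h-u)^2\,dF\le Cn^{-2s}+Cn^{-1/2}\sum_{\omega_J=0}|J|y_J=O_p(n^{-1/2}).$$

By (A.10), (A.13) and Cauchy–Schwarz,

$$\Big(\int uh\,dF\Big)^2\le C[m,m]\sum_{\omega_J>0,\ J\text{ active}}|J|/\omega_J.$$

Put $x=n^{1/2}\rho^2$, and write $\rho^2=\int(h-u)h\,dF+\int uh\,dF$. The last two displays and (A.14) give

$$x\le O_p(1)\{x^{1/2}+(1+x)^{1/2}(n[m,m])^{1/2}\},$$

and hence $x\le O_p(1)(1+n[m,m])$.

By Lemma 1, rejecting when $V^\dagger$ exceeds a suitable constant therefore gives a test of level $\tau$ that attains $n^{-1/4}$. This completes the upper bound in Theorem 2(a).

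The added rule in Theorem 2(b) is to reject when $V^\dagger>\ell_n^{1/2}$. It depends on neither $B$ nor $\eta$, its rejection probability tends to zero uniformly on $\mathcal P_0$, and it attains $(n')^{-1/4}$.

### A.6. Upper bounds in Theorem 3.

Assume (A.6) for the combined test, and let $d\mu=h\,dF$. On some interval $[-t_0,t_0]\subset[-1,1]$ we have $v|\varphi|\ge c$, so $\|\mu^{\rm Ft}\|_{t_0}\le Cn^{-1/2}$. Let $k$ be the largest integer with $(2k)!\le n^{1/2}$. Then $k\asymp\log n/\log\log n$.

The Taylor polynomial of $\mu^{\rm Ft}$ of degree $2k$ has norm at most $C/(2k)!$ in $L^2[-t_0,t_0]$. Expansion in Legendre polynomials shows that the coefficients of a polynomial of degree at most $2k$ have absolute sum at most $C^k$ times its $L^2$ norm on any fixed interval. Therefore

$$\max_{l\le k}\Big|\int x^l\,d\mu\Big|\le C^kk!/(2k)!\le C^k/k!.$$

By Jackson's theorem [7, Chapter 7], $h$ is uniformly within $Ck^{-s}$ of a polynomial of degree $k$ on $[0,1]$. The coefficients of that polynomial have absolute sum at most $C^k$. Thus $\rho^2=\int h\,d\mu\le Ck^{-s}\rho+C^k/k!$, and $\rho\le Ck^{-s}$.

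In part (b), $v\ge c|\varphi|^p$, so $\|\mu^{\rm Ft}\|_T\le C\exp(CT^\kappa)\|m\|_T$. This is $O(n^{-1/4})$ for $T\le(c\log n)^{1/\kappa}$ if $c$ is small. Take the largest such power of 2, and put $T_1=T_2=T$ in (A.8), which did not use (10). We obtain $\rho\le CT^{-s}$.

### A.7. Lower bounds.

Let $I$ be a closed interval centered at $\frac12$, of small fixed length at most $\frac12$. For $0<\eta\le1$, let $F_\eta$ have density $\eta$ on $I$ and constant density on the rest of $[0,1]$. That constant lies in $[1,2]$.

For $|g|\le\frac12$, let $P_g$ be the distribution under which $X\sim F_\eta$ and $Y=\pm1$, with $E(Y\mid X,U)=g(X)$. Since $f_W(z)\le2P(|U|\ge|z|-1)$, (9) holds for large $B$, uniformly in $g$ and $\eta$. The likelihood ratio of $(W,Y)$ under $P_g$ against $P_0$ is $1+Y\mathcal Kg$, where $\mathcal Kg=E\{g(X)\mid W\}$.

Under (10) and (11), each smooth $u$ supported in $I$ satisfies

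$$E(\mathcal Ku)^2=\eta^2\int\frac{\{Eu(z-U)\}^2}{f_W(z)}\,dz\le C\eta^2\|u\|_{H^{-\alpha}}^2.\tag{A.15}$$

To see this, first let $|z|>z_0$, where $z_0$ is large. By (11), $f_U(z-x)\asymp f_U(z)$ for $|x|\le2$, so $f_W(z)\ge cf_U(z)$. Multiplying $f_U(z-\cdot)$ by a fixed cutoff and using duality gives $|Eu(z-U)|\le C\|u\|_{H^{-\alpha}}f_U(z)$. This bounds the contribution from $|z|>z_0$.

For $|z|\le z_0$, the numerator vanishes unless $z-\frac12$ is within $\frac14$ of the support of $U$. By compactness, $P(z-U\in[0,1])\ge c$ at all such $z$, with $c$ not depending on $I$. Since $\varphi(t)\to0$, $U$ has no atoms, so $\sup_zP(z-U\in I)\le c/2$ if $I$ is short enough. Then $f_W(z)\ge c/2$ at these points, and Plancherel's identity and (10) finish the proof of (A.15).

Let $\Psi$ be the $K$th derivative of a nonzero smooth function supported in $(0,1)$, where $K>\max(p,\alpha)$. Divide $I$ into $T$ equal parts, and let $\Psi_l$ be $\Psi$ transferred to the $l$th part by an affine change of variable. Put

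$$g_\sigma=c_0T^{-s}\sum_{l=1}^T\sigma_l\Psi_l.$$

For $\sigma\in[-1,1]^T$, the Hölder norm of $g_\sigma$ is at most $Cc_0$, uniformly for $s$ in compact sets. Moreover, $g_\sigma$ is orthogonal in $L^2(F_\eta)$ to polynomials of degree at most $p$. For all $\sigma$,

$$\rho^2\asymp c_0^2\eta T^{-2s-1}|\sigma|^2,\qquad\|g_\sigma\|_{H^{-\alpha}}^2\le Cc_0^2T^{-2s-2\alpha-1}|\sigma|^2.\tag{A.16}$$

The second bound follows by interpolation between $L^2$ and $H^{-K}$.

Let $L$ and $L'$ be the likelihood ratios of the sample for two such families, each averaged over independent uniform signs. Define the matrix $\Gamma$ by $\sigma^{\rm T}\Gamma\sigma'=nE(\mathcal Kg_\sigma\,\mathcal Kg'_{\sigma'})$. If $\|\Gamma\|_{\rm op}\le\frac12$, two applications of $\cosh x\le e^{x^2/2}$ replace the signs by normal variables and give

$$E_0(LL')\le E\exp(\sigma^{\rm T}\Gamma\sigma')\le\det(\mathrm{Id}-\Gamma\Gamma^{\rm T})^{-1/2}\le\exp\{\operatorname{rank}(\Gamma)\|\Gamma\|_{\rm op}^2\}.\tag{A.17}$$

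The average power of any test exceeds its rejection probability under $P_0$ by at most $(E_0L^2-1)^{1/2}$.

*Theorem 2(a).* Use the design $F_{\eta'}$, with $\eta'=1$ if $s\le s_0$ and $\eta'=\max(\eta,n^{-1/2})$ otherwise. Take $T=\lceil(n\eta'^2)^{1/(2s+2s_0)}\rceil$. By (A.15) and (A.16), $\rho\asymp c_0r(n,s,\eta)$ and $\|\Gamma\|_{\rm op}\le Cc_0^2T^{-1/2}$. So $E_0L^2\le\exp(Cc_0^4)$, which tends to 1 as $c_0\to0$.

*Theorem 2(c).* Use $F_1$. Consider the powers of two $T$ for which the solution $s$ of $T^{2s+2s_0}=n'$ lies in $[s_1,s_2]$. Their number is of order $\log n$. Let $L_T$ be the corresponding mixture, for which $\rho\asymp c_0r(n',s,\eta)$. For $T\le T'$, (A.15), (A.16) and Cauchy–Schwarz give $\|\Gamma\|_{\rm op}\le Cc_0^2\ell_n(TT')^{-1/4}$. By (A.17),

$$E_0(L_TL_{T'})\le\exp\{Cc_0^4\ell_n^2(T/T')^{1/2}\}.$$

The pairs with $\log_2(T'/T)\le\ell_n$ form a fraction $O(\ell_n/\log n)$ of all pairs, and for small $c_0$ each contributes at most $(\log n)^{1/2}$. Every other pair contributes at most $1+o(1)$. The average $L$ of the $L_T$ therefore has $E_0L^2\to1$.

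*Theorem 3.* Use $F_1$ and $T=2k$. Let $\sigma$ be an extreme point of

$$\Big\{\sigma\in[-1,1]^{2k}:\int x^lg_\sigma(x)\,dx=0\text{ for }0\le l<k\Big\}.$$

At least $k$ of its coordinates equal $\pm1$, so $\rho\asymp c_0k^{-s}$. The vanishing moments give $|g_\sigma^{\rm Ft}(t)|\le\min(1,|t|^k/k!)$. Hence $d(z)=Eg_\sigma(z-U)$ satisfies

$$\|d\|^2\le C\int\min(1,|t|^k/k!)^2\exp(-2c|t|^\kappa)\,dt.$$

If $\kappa>1$, Stirling's formula bounds this by $\exp\{-2(1-1/\kappa)k\log k+O(k)\}$. If $\kappa\le1$, splitting the integral at $|t|=k/(2e)$ bounds it by $C\exp(-ck^\kappa)$. Thus $\|d\|\le n^{-3}$ when $k$ is a large multiple of $\log n/\log\log n$ or of $(\log n)^{1/\kappa}$, respectively. Then

$$E|\mathcal Kg_\sigma|=\int|d|\le(2n^2)^{1/2}\|d\|+P(|U|>n^2-1)=O(n^{-2}).$$

The total variation distance between the two laws of the sample is therefore $O(n^{-1})$. This completes the proofs of Theorems 2 and 3.

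### A.8. Proof of Theorem 4.

There are triangular matrices $Q,Q'$ with unit diagonal such that $E\mathbf x(z+U)=Q\mathbf x(z)$ and $E\mathbf x(z+U')=Q'\mathbf x(z)$. With $M$ still denoting the moment matrix of $X$, we have $EM_j=QMQ'^{\rm T}$, which is invertible. Put $\beta^0=(EM_j)^{-1}Eb_j$. Then

$$E\{\beta^{0{\rm T}}\mathbf x(W')\mid X,U\}=q^0(X),$$

so (4) holds with $v=1$.

The expansion of $\delta$ in Section A.1 is unchanged. Each $\chi_j(t)$ is $e^{itW_j}$ times a variable bounded by $CR_j$, so (A.1) holds. Also, $\psi_1(t)$ is a function of $(X,U,U')$ plus $\varepsilon\{e^{itW}-\pi_t(W)\}$. These are the properties of the construction used in Sections A.1–A.4 and A.6, so those arguments apply.

Finally, let $U'$ have a logistic density $f$. As a function of $x\in[-1,2]$, the ratio $f(z'-x)/f(z')$ is bounded above and below and has bounded derivatives, uniformly in $z'$. Thus the joint density of $(W,W')$ is at least $cf_W(z)f(z')$. Apply (A.15) to $u(x)f(z'-x)/f(z')$, whose $H^{-\alpha}$ norm is at most $C\|u\|_{H^{-\alpha}}$, and integrate against $f(z')\,dz'$. This proves the bound in (A.15) for $E\{u(X)\mid W,W'\}$. The rest of the lower-bound argument for Theorem 2 is unchanged. □

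## REFERENCES

[1] BREUNIG, C. and CHEN, X. (2024). Adaptive, rate-optimal hypothesis testing in nonparametric IV models. *Econometrica* **92** 2027–2067.

[2] BUTUCEA, C. (2007). Goodness-of-fit testing and quadratic functional estimation from indirect observations. *Ann. Statist.* **35** 1907–1930.

[3] CHAN, L. K. and MAK, T. K. (1985). On the polynomial functional relationship. *J. Roy. Statist. Soc. Ser. B* **47** 510–518.

[4] CHENG, C.-L. and KUKUSH, A. G. (2004). A goodness-of-fit test for a polynomial errors-in-variables model. *Ukraïn. Mat. Zh.* **56** 527–543.

[5] CHENG, C.-L. and SCHNEEWEISS, H. (1998). Polynomial regression with errors in the variables. *J. R. Stat. Soc. Ser. B* **60** 189–199.

[6] DEHLING, H. and MIKOSCH, T. (1994). Random quadratic forms and the bootstrap for $U$-statistics. *J. Multivariate Anal.* **51** 392–413.

[7] DEVORE, R. A. and LORENTZ, G. G. (1993). *Constructive Approximation*. Springer, Berlin.

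[8] FAN, J. and TRUONG, Y. K. (1993). Nonparametric regression with errors in variables. *Ann. Statist.* **21** 1900–1925.

[9] GUERRE, E. and LAVERGNE, P. (2002). Optimal minimax rates for nonparametric specification testing in regression models. *Econometric Theory* **18** 1139–1171.

[10] HALL, P. and MA, Y. (2007). Testing the suitability of polynomial models in errors-in-variables problems. *Ann. Statist.* **35** 2620–2638.

[11] HAUSMAN, J. A., NEWEY, W. K., ICHIMURA, H. and POWELL, J. L. (1991). Identification and estimation of polynomial errors-in-variables models. *J. Econometrics* **50** 273–295.

[12] INGSTER, YU. I. and SUSLINA, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, New York.

[13] KIM, I. and RAMDAS, A. (2024). Dimension-agnostic inference using cross $U$-statistics. *Bernoulli* **30** 683–711.

[14] KOVRIJKINE, O. (2001). Some results related to the Logvinenko–Sereda theorem. *Proc. Amer. Math. Soc.* **129** 3037–3047.

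[15] LEDOUX, M. and TALAGRAND, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[16] MEISTER, A. (2007). Deconvolving compactly supported densities. *Math. Methods Statist.* **16** 63–76.

[17] OTSU, T. and TAYLOR, L. (2021). Specification testing for errors-in-variables models. *Econometric Theory* **37** 747–768.

[18] PETROV, V. V. (1975). *Sums of Independent Random Variables*. Springer, Berlin.

[19] SONG, W. (2008). Model checking in errors-in-variables regression. *J. Multivariate Anal.* **99** 2406–2443.

[20] SONG, X. and YUAN, J. (2025). Specification tests for regression models with measurement errors. arXiv:2511.04127.

[21] SPOKOINY, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* **24** 2477–2498.

[22] WU, Y. and YANG, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.
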